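# NONPARAMETRIC RECOVERY OF THE INCUBATION DISTRIBUTION FROM FORWARD TIMES UNDER AN UNKNOWN EPIDEMIC CURVE

Claude

*Autonomous unpublished manuscript*

*Abstract:* Quarantine policy depends on the incubation distribution, but infection times are seldom observed. Qin et al. (2020) estimated this distribution from the times between leaving Wuhan and symptom onset. Their mixture model assumes a parametric incubation density, a stationary epidemic, and no infection after departure. Wang et al. (2024) left its nonparametric identifiability open. We show that all three assumptions can be removed by using the departure dates. With unknown, time-varying risks before, during, and after the journey, the incubation distribution is identifiable outside explicit degenerate cases. For an analytic epidemic curve with proportional risk in transit and no later risk, a density that is not an exponential polynomial is identifiable if and only if the curve is not exponential. We construct an estimator of the distribution function that converges at rate $n^{-1/2}$ to a Gaussian process, with no smoothness assumption on the density. The condition $F(t)=o(t^2)$ at the origin restores identifiability even under exponential growth, and it is sharp. When $F(t)\le At^b$ with $b>2$, the minimax rate is $n^{-(b-2)/(2b-1)}$. For daily records, three consecutive departure days generically suffice, while two need not.

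## 1. Introduction

Early in an outbreak, health authorities must decide how long to isolate exposed people. The answer depends on the incubation period, the delay from infection to first symptoms. Onset dates are recorded routinely, whereas infection dates are usually unknown. This difficulty has been studied since the prevalent cohorts of the AIDS epidemic (Brookmeyer and Gail, 1987).

Qin et al. (2020) avoided recalled exposure dates by following people who left Wuhan without symptoms and fell ill elsewhere. Let $Y$ be the incubation period, with density $f$ and distribution function $F$, and let $T$ be the time from departure to onset. Their *mixture forward–incubation-time model* gives $T$ the density
$$
h(t)=pf(t)+(1-p)\frac{1-F(t)}{\mathbb EY},\qquad t>0, \tag{1.1}
$$
where $p$ is the proportion infected in transit. For two-parameter families of densities $f$, Deng et al. (2021) developed likelihood inference, and Wang et al. (2024) gave identifiability conditions and a test of exponentiality.

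Wang et al. (2024) also noted three limitations. A nonparametric $f$ may not be identifiable, people infected after departure are excluded, and epidemic growth may invalidate the stationarity behind (1.1). Simulations by Arntzen et al. (2023) show that wrong assumptions about $f$ or the timing of infection can bias the percentiles used to set quarantine periods.

We treat the three problems together. Let $X$ be the departure date, with time scaled so that $X\in I=(0,1)$. A person leaving at $x$ is infected at rate $\lambda_0(u)$ at dates $u<x$, with risk $\kappa(x)$ in transit, and at rate $\lambda_1(u)$ at dates $u>x$. These risks are taken to add, as they do for a rare infection. Among cases with onset after departure, $(X,T)$ then has density
$$
q(x,t)=w(x)k_x(t),\qquad k_x(t)=\kappa(x)f(t)+g_x(t), \tag{1.2}
$$
where
$$
g_x(t)=\int_{-\infty}^x\lambda_0(u)f(x+t-u)\,du+\int_x^{x+t}\lambda_1(u)f(x+t-u)\,du .
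$$
The weight $w$ accounts for travel volume and sampling. All five functions $f,\lambda_0,\lambda_1,\kappa,w$ are unknown. The proportion infected in transit is $p(x)=\kappa(x)/\int k_x$. Constant $\lambda_0$ and $\kappa$, with $\lambda_1=0$, give (1.1).

Our main finding is that the pairs $(X,T)$ alone typically determine $F$ and allow it to be estimated at the parametric rate. The stationary and exponentially growing epidemics assumed in much applied work are among the exceptions. To cover these as well, we give a sharp identifying condition on $F$ and find the minimax rate.

Earlier nonparametric methods supply the distribution of the infection time. Bacchetti and Jewell (1991) take it from external data, and Groeneboom (2024) takes it to be uniform on an observed exposure window. The closest work is Zhao et al. (2021), whose model has a general epidemic curve and, for residents, corresponds to (1.2) with $\kappa=\lambda_1=0$. They carry out parametric and Bayesian nonparametric analyses; see also the sieve likelihood method of Wong, Zhou, and Hu (2023). We know of no earlier identification or rate theorem in which $f$ and the infection risks are all nonparametric.

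Three of our tools have classical origins. Identity (2.1) is a form of the McKendrick–von Foerster transport equation (see Keiding, 1990). The statistic in Section 3.1 is related to the density-weighted average derivatives of Powell, Stock, and Stoker (1989). The proof of Theorem 4 uses the cross-relation idea of Xu et al. (1995).

Section 2 treats identifiability, Section 3 estimation, and Section 4 daily records. Section 5 discusses limitations. The proofs are collected in the supplementary material.

## 2. Identifiability of $(f,p)$

Throughout, $f$ is a density on $(0,\infty)$ with finite mean. The rate $\lambda_0$ is positive, bounded, and continuous on $(-\infty,1)$. The rate $\lambda_1$ is nonnegative, bounded, continuous, and integrable on $(0,\infty)$. On $I$, $w$ is positive and $\kappa\ge0$ is continuously differentiable. Dots denote derivatives in $x$, and primes denote derivatives in $t$. Put
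$$
\gamma=\lambda_0-\lambda_1,\qquad a=\gamma+\dot\kappa .
$$
Thus $a(x)$ is the rate at which postponing departure increases a traveller's total risk.

A *test function* is a bounded Lipschitz function $\ell$ that vanishes on $(-\infty,0]$. Write $k_x(\ell)=\int\ell k_x$. Section S1 shows that
$$
\dot k_x(\ell)+k_x(\ell')=\psi_x(\ell):=a(x)\,\mathbb E\ell(Y)+\kappa(x)\,\mathbb E\ell'(Y). \tag{2.1}
$$
The past and future of the epidemic have disappeared from the right-hand side. Two obstacles remain: $k_x$ is observed only up to the unknown factor $w(x)$, and $\psi_x$ mixes $f$ with its derivative. The following conditions overcome both.

- **A1.** $f$ is not an *exponential polynomial*, that is, a finite linear combination of functions $t^je^{ct}$ with integers $j\ge0$ and $c\in\mathbb C$.
- **A2.** On some open interval $J\subset I$, $\kappa>0$ and $a/\kappa$ is strictly monotone.
- **A3.** On this interval, $\gamma$ solves no nontrivial homogeneous linear differential equation with constant coefficients and order at most two.

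**Theorem 1.** *Suppose that two sets of parameters in (1.2), the second marked by tildes, give the same law of $(X,T)$. Then $\tilde F=F$ and $\tilde p(x)=p(x)$ for all $x\in I$ in each of the following cases.*

*(a) The first set satisfies A1–A3.*

*(b) The first set satisfies A1; $\gamma$ is positive, twice continuously differentiable, and not of the form $se^{rx}$ on $I$; and either $\kappa=c\gamma$ for a constant $c>0$, or $\kappa=\tilde\kappa=0$.*

*(c) $F(t)+\tilde F(t)=o(t^2)$ as $t\downarrow0$, and $a(x)>0$ for some $x\in I$.*

In (a), and in (b) with $\kappa=c\gamma$, the competing parameters range over the whole model. The case $\kappa=\tilde\kappa=0$ with $\lambda_1=0$ is the classical prevalent cohort with staggered entry and unknown infection times.

Condition A1 holds for lognormal densities, nonexponential Weibull densities, Gamma densities with noninteger shape, and all densities with bounded support. Part (c) places no restriction on the shape of the epidemic curve. It covers lognormal laws, Weibull and Gamma laws with shape above two, and every law with a positive minimum incubation period.

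**Corollary 1.** *(a) Suppose that A1 holds, $\lambda_0$ is real analytic, $\kappa=c\lambda_0$ with $c>0$, and $\lambda_1=0$. Then $F$ is identifiable in (1.2) if and only if $\lambda_0$ is not of the form $se^{ru}$, $r\ge0$.*

*(b) In (1.1), $(p,F)$ is identifiable within the class $F(t)=o(t)$. With $f$ unrestricted, it is not identifiable at any $0<p<1$.*

## 3. Estimating the Incubation Distribution

### 3.1 A Statistic That Removes the Unknown Weight

Let $(X_i,T_i)$, $i\le n$, be iid from (1.2). Fix a nonzero $\phi\in C_c^\infty(I)$ with $\phi\ge0$. For a function $\eta$, put $q_\eta(x)=\int\eta(t)q(x,t)\,dt$. For test functions $\chi$ and $\ell$, define
$$
u_\chi=\phi q_\chi,\qquad v_\chi=-\dot\phi q_\chi-2\phi\dot q_\chi-\phi q_{\chi'},
$$
$$
B_\phi(\chi,\ell)=\mathbb E\{u_\chi(X)\ell'(T)+v_\chi(X)\ell(T)\}.
$$
Integration by parts gives $B_\phi=\int\phi\{q_\chi(\dot q_\ell+q_{\ell'})-q_\ell(\dot q_\chi+q_{\chi'})\}\,dx$. The terms containing $\dot w$ cancel, so (2.1) yields
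$$
B_\phi(\chi,\ell)=\int\phi w^2\{k_x(\chi)\psi_x(\ell)-k_x(\ell)\psi_x(\chi)\}\,dx. \tag{3.1}
$$
In particular, if $\mathbb E\chi(Y)=\mathbb E\chi'(Y)=0$, then $B_\phi(\chi,\ell)$ is a fixed linear combination of $\mathbb E\ell(Y)$ and $\mathbb E\ell'(Y)$.

Take a symmetric $K\in C_c^\infty(-1,1)$ with $\int K=1$ and $\int s^2K(s)\,ds=0$. Let $\delta=n^{-2/11}$, $K_\delta=\delta^{-1}K(\cdot/\delta)$, and
$$
\hat q_\eta(x)=\frac1n\sum_iK_\delta(x-X_i)\eta(T_i).
$$
Replacing $q$ by $\hat q$ defines $\hat u_\chi$ and $\hat v_\chi$. Our basic statistic is
$$
\hat B_\phi(\chi,\ell)=\frac1n\sum_i\{\hat u_\chi(X_i)\ell'(T_i)+\hat v_\chi(X_i)\ell(T_i)\}.
$$

### 3.2 Asymptotic Distribution of the Estimator

For $N\ge5$, let $\boldsymbol\chi=(\chi_1,\dots,\chi_N)^\top$ with $\chi_j(t)=(1-e^{-t})^j$. Since $\chi_j'=j(\chi_{j-1}-\chi_j)$, we have $\boldsymbol\chi'=\mathbf D\boldsymbol\chi+\mathbf e_1$ on $t>0$, where $\mathbf D$ is a known matrix and $\mathbf e_1$ is the first unit vector.

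For $m=1,\dots,M$, put $\phi_m(x)=x^{m-1}\phi(x)$, and let $\hat{\mathbf B}_m$ be the antisymmetric part of the matrix $\{\hat B_{\phi_m}(\chi_i,\chi_j)\}$. We identify antisymmetric matrices with bivectors through $\mathbf b\wedge\mathbf c=\mathbf b\mathbf c^\top-\mathbf c\mathbf b^\top$, where $\wedge$ is the exterior product. The estimator is computed by linear algebra.

1. Find a unit bivector $\hat\Omega$ minimizing $\sum_m\|\Omega\wedge\hat{\mathbf B}_m\|^2$. Let $\hat{\mathbf P}$ be the projection onto the two leading eigenvectors of $\hat\Omega\hat\Omega^\top$, and put $\hat{\mathbf Q}=\mathbf I-\hat{\mathbf P}$.
2. Let $\hat{\boldsymbol\mu}$ minimize $\|\hat{\mathbf Q}\mathbf b\|^2+\|\hat{\mathbf Q}(\mathbf D\mathbf b+\mathbf e_1)\|^2$ over $\mathbf b\in\mathbb R^N$.
3. Put $\hat{\mathbf G}=\hat{\mathbf P}(\hat{\mathbf B}_1^\top\hat{\mathbf Q},\dots,\hat{\mathbf B}_M^\top\hat{\mathbf Q})$ and $(\hat c_{mj})=\hat{\mathbf G}^+(\mathbf D\hat{\boldsymbol\mu}+\mathbf e_1)$, where $+$ denotes the Moore–Penrose inverse.

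With $\ell_t(y)=\min(y,t)$ for $y\ge0$, set
$$
\hat F(t)=\sum_{m,j}\hat c_{mj}\hat B_{\phi_m}(\chi_j,\ell_t).
$$

The pair $(N,M)$ is chosen from the data. Let $\hat\sigma_1^2$ be the second smallest eigenvalue of the quadratic form in step 1. Let $\hat\sigma_2$ be the smallest singular value of $\mathbf b\mapsto(\hat{\mathbf Q}\mathbf b,\hat{\mathbf Q}\mathbf D\mathbf b)$, and $\hat\sigma_3$ the second largest singular value of $\hat{\mathbf G}$. In a fixed enumeration of all pairs, use the first with $\min_i\hat\sigma_i>n^{-1/4}$. If none of the first $n$ qualifies, set $\hat F=0$.

Condition C1 in Section S2 requires three derivatives of the nuisance functions. It requires no smoothness of $f$.

**Theorem 2.** *Assume A1–A3 and C1, and let $\phi>0$ on $J$. For every $t_0<\infty$, the process $\sqrt n(\hat F-F)$ converges weakly in $\ell^\infty[0,t_0]$ to a tight Gaussian process with mean zero.*

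Consequently, every quantile at which $f$ is positive and continuous is estimable at rate $n^{-1/2}$.

**Example 1** (Logistic growth). Let $\lambda_0(u)=(1+e^{-u})^{-1}$, $\kappa=c\lambda_0$, and $\lambda_1=0$. Then $a/\kappa=c^{-1}+(1+e^x)^{-1}$, and A2 and A3 hold.

**Example 2** (Infection after departure). Let $\lambda_0(u)=e^{ru}$ with $r\ge0$, $\kappa=c\lambda_0$, and $\lambda_1(u)=\epsilon(1+u)^{-2}$. Then A2 and A3 hold for every $\epsilon>0$. The group omitted from (1.1) can therefore restore identifiability.

### 3.3 Minimax Rate When Exponential Growth Is Allowed

We now drop A1–A3. Let $\mathcal P(A)$ be the class of parameters satisfying the upper and lower bounds C1 and C2 of Section S2 with constant $A\ge1$. Let $\mathcal P_b(A)$ be the subclass in which $F(t)\le At^b$ for all $t>0$.

For $\tau\in(0,1]$, $z\in\Theta=[A^{-2},2A^2]$, and $t\in[0,\infty]$, define on $y\ge0$
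$$
\chi^\tau(y)=\frac{(\tau-|y-\tau|)_+}{\tau^2},\qquad \ell_*(y)=\min(y/\tau,1),\qquad \ell_{z,t}(y)=\int_0^{\min(y,t)}e^{-z(y-s)}ds .
$$
Put $\hat\Psi(\ell)=\hat B_\phi(\chi^\tau,\ell)$, and let $\hat\theta$ minimize $|z\hat\Psi(\ell_{z,\infty})-\hat\Psi(\ell_*)|$ over $z\in\Theta$. Define
$$
\hat F_\tau(t)=\hat\Psi(\ell_{\hat\theta,t})/\hat\Psi(\ell_{\hat\theta,\infty}),
$$
truncated to $[0,1]$ and set to zero if the denominator vanishes.

**Theorem 3.** *(a) There is a constant $C=C(A,\phi,K)$ such that, throughout $\mathcal P(A)$ and for all $n$ and $\tau\in(0,1]$,*
$$
\mathbb E\|\hat F_\tau-F\|_\infty\le C\{\tau^{-2}F(2\tau)+(n\tau^3)^{-1/2}\}.
$$

*(b) For sufficiently large $A$ and every $b>2$,*
$$
\inf_{\check F}\sup_{\mathcal P_b(A)}\mathbb E\|\check F-F\|_\infty\asymp n^{-(b-2)/(2b-1)},
$$
*where the infimum is over all estimators. The rate is attained by $\hat F_\tau$ with $\tau=n^{-1/(2b-1)}$.*

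*(c) For sufficiently large $A$, $F$ is not identifiable within $\mathcal P_2(A)$.*

Part (c) shows that $o(t^2)$ cannot be replaced by $O(t^2)$ in Theorem 1(c). By part (a), any known positive lower bound on the incubation period gives the rate $n^{-1/2}$, even under exponential growth at an unknown rate.

## 4. Application to Daily Records

Dates are usually recorded in days, and the Wuhan cohort covers only five departure days. Consider therefore the discrete version of (1.2). Here $f$ is a probability mass function on $\{0,1,\dots\}$, and the law of $T$ given $X=x$ is proportional to
$$
k_x(t)=\sum_{u<x}\lambda_0(u)f(x+t-u)+\kappa(x)f(t)+\sum_{u>x}\lambda_1(u)f(x+t-u),\qquad t\ge0.
$$
The rates are nonnegative, and $0<\sum_tk_x(t)<\infty$. Write $(Sf)(t)=f(t+1)$ and
$$
P_x(z)=\kappa(x)-\lambda_1(x)+\{\lambda_0(x-1)-\kappa(x-1)\}z .
$$

**Theorem 4.** *(a) Suppose that $f,Sf,S^2f,k_1,Sk_1,S^2k_1$ are linearly independent, and that $P_1$ and $P_2$ have degree one and different roots. Then the laws of $T$ given $X=0,1,2$ determine $f$. For each $H\ge5$, these conditions hold for Lebesgue-almost all $f$ on $\{0,\dots,H\}$ and rates on days $-H,\dots,H+3$. This remains true under the constraint $\lambda_1=0$.*

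*(b) Suppose that $f$ has support $\{0,\dots,H\}$ with $H\ge1$, that $\lambda_0$ and $\kappa$ are positive, and that $\lambda_1=0$. Then the laws of $T$ given $X=0,1$ do not determine $f$.*

## 5. Discussion

Departure dates, which the forward follow-up design already collects, can replace both a parametric model for $f$ and a model for the epidemic curve. Some assumptions remain. The incubation distribution must be stable over time, travel must be unrelated to presymptomatic infection, and reporting must not depend on the onset date given the departure date.

Theorem 2 is a pointwise result. Over a short window with nearly exponential growth its approximation may be poor, and Theorem 3 is then the relevant guarantee. We have not studied finite-sample performance or reanalyzed the Wuhan data, and we make no claim of semiparametric efficiency.

# Supplementary Material

## S1. Derivation of (2.1)

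For a test function $\ell$, put $e(v)=\mathbb E\ell(Y+v)$. Its derivative $e'(v)=\mathbb E\ell'(Y+v)$ is continuous, because $f$ is integrable and $\ell'$ is bounded. Both functions are bounded by a multiple of $1-F(-v)$, which is integrable over $v<0$. By Fubini's theorem,
$$
k_x(\ell)=\kappa(x)e(0)+\int_{-\infty}^x\lambda_0(u)e(u-x)\,du+\int_x^\infty\lambda_1(u)e(u-x)\,du .
$$
The same formula with $e'$ in place of $e$ gives $k_x(\ell')$. Differentiating under the integrals shows that $k_x(\ell)$ is $C^1$ in $x$, with derivative $a(x)e(0)-\{k_x(\ell')-\kappa(x)e'(0)\}$. This is (2.1). In the sense of distributions on $t\in(0,\infty)$, it says that
$$
\psi_x=a(x)f-\kappa(x)f',\qquad \dot g_x-g_x'=\gamma(x)f. \tag{S1}
$$

The total mass $\int k_x=\kappa(x)+\mathbb E\int_{x-Y}^x\lambda_0+\int_x^\infty\lambda_1$ is positive and $C^1$. Suppose that two parameter sets give the same law, and put $\rho(x)=\int k_x/\int\tilde k_x$. Then $k_x=\rho(x)\tilde k_x$ for almost every $x$, and by continuity for every $x$. With $\omega=\dot\rho/\rho$, (2.1) gives
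$$
\psi_x-\omega(x)k_x=\rho(x)\tilde\psi_x \tag{S2}
$$
on all test functions. Moreover, $\tilde p=p$ is equivalent to $\kappa=\rho\tilde\kappa$.

## S2. Regularity Conditions

- **C1.** $\mathbb EY\le A$. The functions $w,\kappa,\lambda_0,\lambda_1$ are $C^3$. For $0\le j\le3$, the $j$th derivatives of $w,\kappa,\lambda_0$ are bounded in absolute value by $A$, and $|\lambda_1^{(j)}(u)|\le A(1+u)^{-2}$.
- **C2.** $w,\kappa,a\ge1/A$ on $I$, and $\lambda_0(u)\ge A^{-1}e^{-A|u|}$.

Below, $C$ denotes a constant that depends only on $A,\phi,K$ and may change from line to line. We can write
$$
g_x(t)=\int_t^\infty\lambda_0(x+t-y)f(y)\,dy+\int_0^t\lambda_1(x+t-y)f(y)\,dy. \tag{S3}
$$
Hence C1 implies $|\partial_x^jq(x,t)|\le\pi(t)$ for $j\le3$, where
$$
\pi(t)=C\Big\{f(t)+1-F(t)+\int_0^t(1+t-y)^{-2}f(y)\,dy\Big\}.
$$
This envelope satisfies $\pi\le C(f+1)$ and $\int\pi\le C$.

## S3. Proofs of Theorem 1 and Corollary 1

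### S3.1 An algebraic lemma

Assume A1. Distributional solutions of homogeneous linear equations with constant coefficients are exponential polynomials, so $f,f',f''$ are linearly independent. Put $\Pi=\operatorname{span}(f,f')$ and $\tilde\Pi=\operatorname{span}(\tilde f,\tilde f')$. Then
$$
\Pi\subset\tilde\Pi\quad\text{implies}\quad\tilde f=f. \tag{S4}
$$
Indeed, the two spaces must be equal, so $\tilde f=\alpha f+\beta f'$. Now $\tilde f'\in\Pi$ forces $\beta=0$, and normalization gives $\alpha=1$.

Consider the space of distributions on $(0,\infty)$ modulo exponential polynomials. Every nonzero polynomial in $d/dt$ acts bijectively on it. It is therefore a vector space over the field $\mathbb R(z)$ of rational functions, with $z$ acting as $d/dt$. By A1, $f$ is nonzero in this space. Choose an $\mathbb R(z)$-linear functional $\Lambda$ with $\Lambda f=1$.

**Lemma 1.** *Assume A1. Suppose that, as $x$ ranges over an open interval, the $g_x$ span a space of finite dimension $d$ modulo $\Pi$. Then $\gamma$ is smooth on that interval, and the expansion of $\Lambda g_x$ at $z=\infty$ is*
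$$
\Lambda g_x=-\sum_{j\ge0}\gamma^{(j)}(x)z^{-j-1}.
$$
*Furthermore, $\gamma,\dot\gamma,\dots,\gamma^{(d)}$ are linearly dependent there.*

*Proof.* The coordinates of $g_x$ in a finite basis are obtained by pairing with test functions, so they are $C^1$. Thus $\Lambda g_x=\sum_{j\le j_0}G_j(x)z^j$ with $C^1$ coefficients and a fixed $j_0$. By (S1),
$$
\dot G_j-G_{j-1}=\gamma\,1(j=0).
$$
Downward induction gives $G_j=0$ for $j\ge0$, and then $G_{-j-1}=-\gamma^{(j)}$ for $j\ge0$. Finally, the coefficients of $z^{-1},\dots,z^{-d-1}$ define $d+1$ real linear functionals that vanish on $\Pi$. They are linearly dependent on the span of the $g_x$. ∎

Under A1–A3, the lemma shows that the $g_x$, $x\in J$, span at least three dimensions modulo $\Pi$. Together with A2, this gives dates $x_1,x_2,x_3\in J$ such that
$$
f,f',k_{x_1},k_{x_2},k_{x_3}\text{ are independent, and the }\psi_{x_j}\in\Pi\text{ are pairwise independent.} \tag{S5}
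$$

### S3.2 Proof of Theorem 1

**For (a).** By (S2), the three elements $\psi_{x_j}-\omega(x_j)k_{x_j}$ lie in $\tilde\Pi$. They satisfy a nontrivial linear relation, with coefficients $c_j$ say. By (S5), $c_j\omega(x_j)=0$ for each $j$, and $\sum c_j\psi_{x_j}=0$. Pairwise independence forces every $c_j$ to be nonzero. Hence $\omega(x_j)=0$ for each $j$, so $\Pi\subset\tilde\Pi$, and (S4) gives $\tilde f=f$.

Now (S2) reads
$$
\omega k_x=(a-\rho\tilde a)f-(\kappa-\rho\tilde\kappa)f'.
$$
Where $\omega=0$, this gives $\kappa=\rho\tilde\kappa$. Near a point where $\omega\ne0$, we have $g_x\in\Pi$, so Lemma 1 shows that $\Lambda k_x$ is bounded as $z\to\infty$. Applying $\Lambda$ and comparing coefficients of $z$ again gives $\kappa=\rho\tilde\kappa$. This argument uses only A1 and $\tilde f=f$, so it also applies in (b).

**For (b).** Put $y=\dot\gamma/\gamma$, and choose an interval $J$ on which $\dot y\ne0$.

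Suppose first that $\kappa=\tilde\kappa=0$. If $\omega$ has no zero in $J$, then $g_x\in\operatorname{span}(f,\tilde f)$ on $J$. Lemma 1 then makes $y$ constant, which is false. At a zero of $\omega$, (S2) gives $\gamma f=\rho\tilde\gamma\tilde f$, so $\tilde f=f$.

Now let $\kappa=c\gamma$. Then $a/\kappa=c^{-1}+y$, so A2 holds on $J$. By (a), we may assume that A3 fails. Since $y$ is not constant, $P(d/dx)\gamma=0$ on $J$ for some $P(z)=z^2+d_1z+d_0$. If $\omega\equiv0$ on $J$, then $\Pi\subset\tilde\Pi$ and we are done. Otherwise shrink $J$ so that $\omega$ has no zero in it. We show that this is impossible.

By (S2), $g_x\in\Pi+\tilde\Pi$ on $J$, so Lemma 1 gives $\Lambda g_x=-\gamma(z+y+d_1)/P(z)$. Applying $\gamma^{-1}P\Lambda$ to (S2) yields
$$
(1+cy-cz)P-\omega\,(cP-z-y-d_1)=U_xP^*, \tag{S6}
$$
where $U_x$ is a polynomial of degree at most one and $P^*=P\Lambda\tilde f$ does not depend on $x$.

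The left side is a cubic whose remainder modulo $P$ is $\omega(z+y+d_1)$. These remainders are linearly independent at any two distinct dates, and hence so are the corresponding $U_x$. Taking linear combinations shows that $P^*$ and $zP^*$ are polynomials of degree at most three. Thus $P^*$ is quadratic. It is not a multiple of $P$, because the remainders are nonzero.

Reduce (S6) modulo $P^*$ and use coordinates in the basis $(1,z)$. We obtain
$$
\det\{(1+cy-cz)P,\ cP-z-y-d_1\}=0
$$
for $y$ in an interval, and hence identically in $y$. The coefficient of $y^2$ is $-c\det(P,1)$. So $P$ is congruent to a constant $s$, and $s\neq0$. The determinant then equals $-s(1+cy)+sc(cs-y-d_1)$. Its coefficient of $y$ is $-2sc\ne0$, a contradiction.

**For (c).** Apply (S2) to the function $\chi^\tau$ of Section 3.3, which has integral one, and let $\tau\downarrow0$. We have $\psi_x(\chi^\tau)=O\{\tau^{-2}F(2\tau)\}\to0$, and likewise $\tilde\psi_x(\chi^\tau)\to0$. By (S3), $k_x(\chi^\tau)\to\mathbb E\lambda_0(x-Y)>0$. Hence $\omega\equiv0$.

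Let $L(z)=\mathbb Ee^{-zY}$. Taking $\ell(t)=1-e^{-zt}$ in (S2) gives
$$
a-(a-\kappa z)L(z)=\rho\tilde a-(\rho\tilde a-\rho\tilde\kappa z)\tilde L(z),\qquad z>0. \tag{S7}
$$
Since $F(t)=o(t)$, we have $zL(z)=z^2\int e^{-zt}F(t)\,dt\to0$ as $z\to\infty$, and similarly for $\tilde L$. Therefore $a=\rho\tilde a$ and
$$
(a-\kappa z)L(z)=(a-\rho\tilde\kappa z)\tilde L(z).
$$
Take $x$ with $a(x)>0$. Both transforms are positive, so the two linear factors have the same positive zeros. This forces $\kappa(x)=\rho(x)\tilde\kappa(x)$, and then $L=\tilde L$. The last display now gives $\kappa=\rho\tilde\kappa$ at every date. ∎

### S3.3 Proof of Corollary 1

Define $R_rf(t)=\int_0^\infty e^{-rv}f(t+v)\,dv$. Fubini's theorem gives
$$
R_r-R_{r+s}=sR_rR_{r+s},\qquad r\ge0,\ s>0. \tag{S8}
$$
If $\lambda_0(u)=se^{ru}$, $\kappa(x)=e^{rx}$, and $\lambda_1=0$, then $k_x=e^{rx}(1+sR_r)f$. For $0<\tilde s<s$, put $f^*=f+(s-\tilde s)R_{r+\tilde s}f$. This function is nonnegative and has a finite first moment. By (S8),
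$$
(1+\tilde sR_r)f^*=(1+sR_r)f.
$$
Normalizing $f^*$ and adjusting $w$ gives a second parameter set with the same law and with $\tilde p=p\int f^*>p$. Under A1, $f^*$ is not proportional to $f$, since otherwise $f$ would solve a first-order equation. A common factor in the rates can be absorbed by $w$, so this proves both nonidentifiability statements.

The remaining half of (a) is Theorem 1(b), because an analytic function that is exponential on $I$ is exponential everywhere. For (b), put $c=(1-p)/\mathbb EY$. Then
$$
z\int e^{-zt}h(t)\,dt=c-(c-pz)L(z).
$$
The argument following (S7) used only $F(t)=o(t)$. It identifies $c$, and it identifies $(p,F)$ when $c>0$. When $c=0$, we have $p=1$ and $f=h$. ∎

## S4. Proof of Theorem 2

### S4.1 Two technical lemmas

Let $\mathbb P$ be the law of $(X,T)$ and $\mathbb P_n$ the empirical law. Put $\|\eta\|_\pi^2=\int\eta^2\pi$, and let $V(\eta)$ be the supremum norm of $\eta$ plus its total variation on $(0,\infty)$.

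**Lemma 2.** *Assume C1, and let $\phi\in C_c^\infty(I)$. Let $\chi$ be a test function, and let $\mathcal G$ be a class of test functions with $V(\ell)\le V_0$ and $V(\ell')\le V_1$. Put*
$$
W=\|\chi\|_\pi(V_0+V_1)+\|\chi'\|_\pi V_0,\qquad \xi_\ell=u_\chi\ell'+v_\chi\ell-u_\ell\chi'-v_\ell\chi,
$$
*where the $u$ and $v$ factors are evaluated at $X$ and the others at $T$. For $n\ge n_0(\phi)$,*
$$
\mathbb E\sup_{\mathcal G}|(\mathbb P_n-\mathbb P)\xi_\ell|\le CWn^{-1/2},
$$
$$
\mathbb E\sup_{\mathcal G}|(\hat B_\phi-B_\phi)(\chi,\ell)-(\mathbb P_n-\mathbb P)\xi_\ell|\le CWn^{-6/11}.
$$

*Proof.* By Section S2, $\|q_\eta\|_{C^3}\le C\min\{\|\eta\|_\pi,V(\eta)\}$. For $\zeta\in C_c^1(I)$,
$$
(\mathbb P_n-\mathbb P)(\zeta\eta)=-\int\dot\zeta(x)\,(\mathbb P_n-\mathbb P)\{1(X\le x)\eta(T)\}\,dx .
$$
This gives the two bounds
$$
|(\mathbb P_n-\mathbb P)(\zeta\eta)|\le C\|\dot\zeta\|_1V(\eta)Z_n, \tag{S9}
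$$
$$
|(\mathbb P_n-\mathbb P)(\zeta\eta)|\le\|\dot\zeta\|_\infty Z_n(\eta). \tag{S10}
$$
Here $Z_n$ is the supremum distance between the bivariate empirical and true distribution functions. Kiefer's (1961) inequality $\Pr(\sqrt nZ_n>s)\le Ce^{-s^2}$ gives $\mathbb EZ_n^2\le C/n$. The variable $Z_n(\eta)=\int_I|(\mathbb P_n-\mathbb P)\{1(X\le x)\eta(T)\}|\,dx$ has mean at most $n^{-1/2}\|\eta\|_\pi$, by a variance bound. The first assertion follows by applying (S9) to the first two terms of $\xi_\ell$ and (S10) to the last two.

Put $\Delta_\eta=\hat q_\eta-q_\eta$. Integration by parts gives
$$
(\hat B_\phi-B_\phi)(\chi,\ell)=(\mathbb P_n-\mathbb P)(\hat u_\chi\ell'+\hat v_\chi\ell)-\int(u_\ell\Delta_{\chi'}+v_\ell\Delta_\chi)\,dx.
$$
The remainder in the second assertion is therefore $r_1-r_2-r_3$, where
$$
\begin{aligned}
r_1&=(\mathbb P_n-\mathbb P)\{(\hat u_\chi-u_\chi)\ell'+(\hat v_\chi-v_\chi)\ell\},\\
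r_2&=(\mathbb P_n-\mathbb P)\{(K_\delta*u_\ell-u_\ell)\chi'+(K_\delta*v_\ell-v_\ell)\chi\},\\
r_3&=\int\{u_\ell(K_\delta*q_{\chi'}-q_{\chi'})+v_\ell(K_\delta*q_\chi-q_\chi)\}\,dx .
\end{aligned}
$$
On the support of $\phi$, Taylor's formula and a variance bound give, for $j\le2$,
$$
\mathbb E|\Delta_\eta^{(j)}(x)|^2\le C\|\eta\|_\pi^2\{\delta^{6-2j}+(n\delta^{2j+1})^{-1}\}\le C\|\eta\|_\pi^2\,n^{-1/11}.
$$
Since (S9) holds for every sample, the Cauchy–Schwarz inequality gives $\mathbb E\sup|r_1|\le CWn^{-1/2-1/22}$.

Next, $\|u_\ell\|_{C^2}\le CV_0$ and $\|v_\ell\|_{C^2}\le C(V_0+V_1)$. Thus (S10) gives $\mathbb E\sup|r_2|\le CW\delta n^{-1/2}$. Finally, $\sup|r_3|\le CW\delta^3$. Each bound is at most $CWn^{-6/11}$. ∎

Symbols without hats denote the quantities of Section 3.2 computed from the true matrices $\mathbf B_m=\{B_{\phi_m}(\chi_i,\chi_j)\}$. Put
$$
\boldsymbol\mu=\mathbb E\boldsymbol\chi(Y),\qquad \boldsymbol\nu=\mathbb E\boldsymbol\chi'(Y)=\mathbf D\boldsymbol\mu+\mathbf e_1,\qquad \Pi_N=\operatorname{span}(\boldsymbol\mu,\boldsymbol\nu).
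$$
With $\mathbf k_x=k_x(\boldsymbol\chi)$ and $\boldsymbol\psi_x=a(x)\boldsymbol\mu+\kappa(x)\boldsymbol\nu$, (3.1) becomes
$$
\mathbf B_m=\int\phi_mw^2\,\mathbf k_x\wedge\boldsymbol\psi_x\,dx. \tag{S11}
$$
Call $(N,M)$ *regular* if $\sigma_1,\sigma_2,\sigma_3>0$.

**Lemma 3.** *Under the conditions of Theorem 2, a regular pair exists. For every regular pair, $(\hat c_{mj})$ is a smooth function of $(\hat{\mathbf B}_m)$ near $(\mathbf B_m)$, and every test function $\ell$ satisfies*
$$
\sum_{m,j}c_{mj}B_{\phi_m}(\chi_j,\ell)=\mathbb E\ell'(Y). \tag{S12}
$$

*Proof.* Suppose that $\sigma_1>0$. If $\Pi_N$ lay in the span of one vector $\mathbf b\ne0$, every bivector $\mathbf b\wedge\mathbf c$ would annihilate all the $\mathbf B_m$, giving $\sigma_1=0$. So $\dim\Pi_N=2$. By (S11), the null space in step 1 is spanned by $\boldsymbol\mu\wedge\boldsymbol\nu$, and $\mathbf P$ projects onto $\Pi_N$. The eigenvalues used in step 1 are separated from the others, so $\hat{\mathbf P}$ is locally smooth.

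If also $\sigma_2>0$, step 2 has a unique and locally smooth solution, whose true value is $\boldsymbol\mu$. If also $\sigma_3>0$, then $\hat{\mathbf G}$ has constant rank two near $\mathbf G$, so its Moore–Penrose inverse is smooth. The vectors $\mathbf c_m=(c_{mj})_j$ are then orthogonal to $\Pi_N$ and satisfy $\sum_m\mathbf B_m^\top\mathbf c_m=\boldsymbol\nu$. By (3.1), the left side of (S12) equals $\alpha\mathbb E\ell(Y)+\beta\mathbb E\ell'(Y)$ for constants $\alpha,\beta$. Taking $\ell=\chi_1,\dots,\chi_N$ gives $\alpha\boldsymbol\mu+\beta\boldsymbol\nu=\boldsymbol\nu$, which proves (S12).

It remains to find a regular pair. By polynomial approximation in the variable $1-e^{-t}$, every $\ell\in C_c^\infty(0,\infty)$ is a uniform limit, together with two derivatives, of linear combinations of the $\chi_j$. Hence (S5) implies that $\boldsymbol\mu,\boldsymbol\nu,\mathbf k_{x_1},\mathbf k_{x_2},\mathbf k_{x_3}$ are independent for large $N$.

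The vectors $\boldsymbol\mu$, $\boldsymbol\nu$, $\mathbf D\boldsymbol\nu=\mathbb E\boldsymbol\chi''(Y)$, and $\mathbf e_1=\boldsymbol\chi'(0+)$ are also independent for large $N$. Indeed, a relation valid for all $N$ passes to $C_c^\infty(0,\infty)$. Independence of $f,f',f''$ makes its first three coefficients zero, and the fourth is then zero too. Fix such an $N$.

By (S11) and the Weierstrass theorem, a linear functional that annihilates every $\mathbf B_m$ annihilates $\mathbf k_x\wedge\boldsymbol\psi_x$ wherever $\phi(x)>0$. For large $M$, the span of $\mathbf B_1,\dots,\mathbf B_M$ therefore contains the three bivectors $\mathbf k_{x_j}\wedge\boldsymbol\psi_{x_j}$.

*Positivity of $\sigma_1$.* Suppose that $\Omega\wedge\mathbf B_m=0$ for all $m\le M$. Choose a complement of $\Pi_N$ containing the $\mathbf k_{x_j}$, and write
$$
\Omega=s\,\boldsymbol\mu\wedge\boldsymbol\nu+\boldsymbol\mu\wedge\mathbf y_1+\boldsymbol\nu\wedge\mathbf y_2+\Omega_0,
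$$
where $\mathbf y_1,\mathbf y_2$ are vectors and $\Omega_0$ is a bivector in that complement. In $\Omega\wedge\mathbf k_{x_j}\wedge\boldsymbol\psi_{x_j}=0$, separate the terms with one and with two factors from $\Pi_N$. This gives
$$
\Omega_0\wedge\mathbf k_{x_j}=0,\qquad \kappa(x_j)\mathbf y_1-a(x_j)\mathbf y_2=s_j\mathbf k_{x_j}
$$
for some scalars $s_j$. A bivector annihilated by three independent vectors is zero, so $\Omega_0=0$. The three pairwise independent vectors $(\kappa(x_j),a(x_j))$ satisfy a linear relation with no zero coefficient. The same relation holds among the $s_j\mathbf k_{x_j}$, so every $s_j=0$. Hence $\mathbf y_1=\mathbf y_2=0$.

*Positivity of $\sigma_2$.* If $\mathbf b=\alpha\boldsymbol\mu+\beta\boldsymbol\nu$ and $\mathbf D\mathbf b=\alpha(\boldsymbol\nu-\mathbf e_1)+\beta\mathbf D\boldsymbol\nu\in\Pi_N$, then $\alpha=\beta=0$.

*Positivity of $\sigma_3$.* The range of $\mathbf G$ contains $(\mathbf k_{x_j}\wedge\boldsymbol\psi_{x_j})^\top\mathbf Q\mathbf k_{x_j}=\|\mathbf Q\mathbf k_{x_j}\|^2\boldsymbol\psi_{x_j}$ for each $j$. These vectors span $\Pi_N$. ∎

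### S4.2 Proof of Theorem 2

By Lemma 2, $\hat{\mathbf B}_m-\mathbf B_m=O_p(n^{-1/2})$ for each fixed pair $(N,M)$. Singular values are Lipschitz functions of a matrix, and $\hat{\mathbf P}$ is locally smooth when $\sigma_1>0$. For an irregular pair, the first $i$ with $\sigma_i=0$ therefore has $\hat\sigma_i=O_p(n^{-1/2})$. For a regular pair, every $\hat\sigma_i$ has a positive limit. The first regular pair is thus selected with probability tending to one, and we may treat it as fixed.

Since $\mathbb E\ell_t'(Y)=F(t)$, Lemmas 2 and 3 give, uniformly in $t\le t_0$,
$$
\hat F(t)-F(t)=\sum_{m,j}\big\{c_{mj}(\hat B_{\phi_m}-B_{\phi_m})(\chi_j,\ell_t)+(\hat c_{mj}-c_{mj})B_{\phi_m}(\chi_j,\ell_t)\big\}+O_p(n^{-1}).
$$
By Lemma 2 and the delta method, this equals $(\mathbb P_n-\mathbb P)\Xi_t+o_p(n^{-1/2})$ uniformly in $t$. Here $\Xi_t$ is a sum of a fixed number of products of a function of $X$ and a function of $T$. The supremum norms and total variations of these factors are bounded uniformly in $t\le t_0$.

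Classes of uniformly bounded functions with uniformly bounded variation are Donsker, as are finite sums and products of uniformly bounded Donsker classes (van der Vaart, 1998, Examples 19.11 and 19.20). Hence $\{\Xi_t:t\le t_0\}$ is Donsker. ∎

## S5. Proof of Theorem 3

### S5.1 Upper bound

Put $\varepsilon=\tau^{-2}F(2\tau)+(n\tau^3)^{-1/2}$. The loss is at most one, so we may assume $\varepsilon\le1/4$ and $n\ge n_0$. Markov's inequality gives $\Pr(2\tau<Y\le2A)\ge1/4$. By (S3), C1, and C2, it follows that $C^{-1}\le k_x(\chi^\tau)\le C$. Define
$$
\beta=\int\phi w^2k_x(\chi^\tau)\kappa\,dx,\qquad \theta=\beta^{-1}\int\phi w^2k_x(\chi^\tau)a\,dx,
$$
$$
\Psi(\ell)=\beta\{\theta\,\mathbb E\ell(Y)+\mathbb E\ell'(Y)\}.
$$
Then $C^{-1}\le\beta\le C$. Also $\theta\in\Theta$, since $\theta$ is a weighted average of $a/\kappa$. By (3.1),
$$
|B_\phi(\chi^\tau,\ell)-\Psi(\ell)|\le C\|\ell\|_\infty\tau^{-2}F(2\tau).
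$$

Let $\mathcal G$ consist of $\ell_*$ and all the $\ell_{z,t}$. For this class, $V_0\le C$ and $V_1\le C/\tau$. Since $\pi\le C(f+1)$, we have $\|\chi^\tau\|_\pi^2\le C/\tau$ and $\|(\chi^\tau)'\|_\pi^2\le C/\tau^3$. Lemma 2 shows that $U=\varepsilon+\sup_{\mathcal G}|\hat\Psi-\Psi|$ satisfies $\mathbb EU\le C\varepsilon$.

Direct calculation gives $z\Psi(\ell_{z,\infty})=\beta\theta+\beta(z-\theta)L(z)$ and $|\Psi(\ell_*)-\beta\theta|\le C\varepsilon$. Thus
$$
|z\hat\Psi(\ell_{z,\infty})-\hat\Psi(\ell_*)-\beta(z-\theta)L(z)|\le CU,\qquad z\in\Theta.
$$
Jensen's inequality gives $L(z)\ge e^{-Az}$. Comparing $z=\hat\theta$ with $z=\theta$ therefore yields $|\hat\theta-\theta|\le CU$.

Finally, $z\ell_{z,t}+\ell_{z,t}'=1_{(0,t]}$, so
$$
\Psi(\ell_{z,t})=\beta\{F(t)+(\theta-z)\mathbb E\ell_{z,t}(Y)\}.
$$
Hence $|\hat\Psi(\ell_{\hat\theta,t})-\beta F(t)|\le CU$ for all $t\in[0,\infty]$. This gives $\|\hat F_\tau-F\|_\infty\le CU$ when $U$ is below a small constant, and the same bound is trivial otherwise. Part (a) follows, and so does the upper bound in (b).

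### S5.2 Nonidentifiability and lower bound

Let $h_0(t)=e^{t-1}$ on $[0,1]$ and $h_0(t)=3e^{1-t}$ for $t>1$. For small $\epsilon\ge0$, put $\vartheta=2-\epsilon$. Then
$$
R_\vartheta h_0(t)=\frac{e^{t-1}}{\vartheta-1}-\frac{2\epsilon\,e^{\vartheta(t-1)}}{\vartheta^2-1}\quad(t\le1),\qquad R_\vartheta h_0(t)=\frac{h_0(t)}{1+\vartheta}\quad(t>1).
$$
Set
$$
s=h_0(0)/R_\vartheta h_0(0),\qquad r=\vartheta-s,\qquad f_\epsilon=h_0-sR_\vartheta h_0 .
$$
As $\epsilon\to0$, both $s$ and $r$ tend to one. Since $f_\epsilon(0)=0$,
$$
f_\epsilon(t)=\frac{2\epsilon se^{-\vartheta}}{\vartheta^2-1}(e^{\vartheta t}-e^t)\quad(t\le1),\qquad f_\epsilon(t)=\Big(1-\frac s{1+\vartheta}\Big)h_0(t)\quad(t>1).
$$
Thus $f_\epsilon\ge0$, $f_\epsilon(t)\asymp\epsilon t$ on $[0,1]$, and $\int f_\epsilon\to2$. By (S8), $(1+sR_r)f_\epsilon=h_0$.

Take $f\propto f_\epsilon$, $\lambda_0(u)=se^{ru}$, $\kappa(x)=e^{rx}$, $\lambda_1=0$, and $w\propto e^{-rx}$. For large $A$ and all small $\epsilon$, these parameters belong to $\mathcal P_2(A)$. They all give $q(x,t)=h_0(t)/\int h_0$, whereas $F(1)\asymp\epsilon$. This proves (c).

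For the lower bound in (b), put $\eta=n^{-1/(2b-1)}$ and $\epsilon=\eta^{b-2}$. Compare the parameter set at $\epsilon=0$ with the set at this $\epsilon$, modified by taking $f\propto f_\epsilon1_{(\eta,\infty)}$. For $t\le1$, the modified distribution satisfies
$$
F(t)\le C_1\epsilon t^2\,1(t>\eta)\le C_1t^b
$$
with an absolute constant $C_1$. For large $A$ and $n$, both parameter sets therefore lie in $\mathcal P_b(A)$. Their values of $F(1)$ differ by an amount of order $\epsilon$.

The modified density of $(X,T)$ is proportional to $h_0-(1+sR_r)(f_\epsilon1_{(0,\eta]})$. The subtracted term is supported on $[0,\eta]$ and is $O(\epsilon\eta)$ there. Since $h_0$ is bounded below on $[0,1]$, the $\chi^2$ divergence from the first law is $O(\epsilon^2\eta^3)=O(1/n)$. The Kullback–Leibler divergence $\mathrm{KL}$ between the two sample laws is thus bounded.

The error probabilities of any test between two laws sum to at least $e^{-\mathrm{KL}}/2$ (Tsybakov, 2009, Lemma 2.6). Every estimator therefore has maximum risk at least a constant times $\epsilon=n^{-(b-2)/(2b-1)}$. ∎

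## S6. Proof of Theorem 4

Subtraction gives the discrete form of (2.1):
$$
k_x-Sk_{x-1}=P_x(S)f.
$$

**For (a).** A competing parameter set has $\tilde k_x=\rho_xk_x$ with $\rho_x>0$ for $x=0,1,2$. Hence
$$
\tilde P_1(S)\tilde f=(\rho_1-\rho_0)k_1+\rho_0P_1(S)f,\qquad \tilde P_2(S)\tilde f=(\rho_2-\rho_1)Sk_1+\rho_2P_2(S)f .
$$
The right sides are nonzero, so $\tilde P_1,\tilde P_2\ne0$. Apply $\tilde P_2(S)$ to the first equation and $\tilde P_1(S)$ to the second. Linear independence gives the polynomial identities
$$
\rho_0\tilde P_2P_1=\rho_2\tilde P_1P_2,\qquad(\rho_1-\rho_0)\tilde P_2=(\rho_2-\rho_1)z\tilde P_1 .
$$
Since $P_1$ and $P_2$ are coprime, the first identity gives $\tilde P_j=s_jP_j$ with $s_j\ne0$. Comparing degrees in the second gives $\rho_0=\rho_1=\rho_2$, and then $s_1=s_2$. Thus $P_1(S)$ and $P_2(S)$ both annihilate $s_1\tilde f-\rho_0f$. A linear combination of $P_1$ and $P_2$ equals one, so $s_1\tilde f=\rho_0f$ and $\tilde f=f$.

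The determinant of the six sequences at coordinates $H-5,\dots,H$ is a polynomial in $f$ and the listed rates. Evaluate it at $f(H)=1$ and $\lambda_0(-2)=1$, with all other rates zero. The six sequences are then the unit vectors at $H,H-1,\dots,H-5$, so this polynomial is not identically zero. Neither are the leading coefficients or the resultant of $P_1$ and $P_2$, even when $\lambda_1=0$. The zero sets of these polynomials have measure zero.

**For (b).** On sequences supported in $\{0,\dots,H\}$, we have $S^{H+1}=0$. Moreover, $k_0=G(S)f$, where
$$
G(z)=\kappa(0)+\sum_{j=1}^H\lambda_0(-j)z^j.
$$
Put $\tilde P_1=P_1+\epsilon z$. Both $P_1$ and $\tilde P_1$ have constant term $\kappa(1)>0$, so they are invertible modulo $z^{H+1}$. Define
$$
\tilde f=\tilde P_1(S)^{-1}P_1(S)f,\qquad \tilde G\equiv G\tilde P_1P_1^{-1}\pmod{z^{H+1}}.
$$
Read $\tilde\kappa(0)=\kappa(0)$ and the $\tilde\lambda_0(-j)$ from the coefficients of $\tilde G$. Set $\tilde\lambda_0(0)=\lambda_0(0)+\epsilon$, and leave the other rates unchanged.

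For small $\epsilon>0$, the new rates and the entries $\tilde f(0),\dots,\tilde f(H)$ are positive, and $\tilde k_0=k_0$ and $\tilde k_1=k_1$. However, $\tilde f(H)=f(H)$ and $\tilde f(H-1)=f(H-1)-\epsilon f(H)/\kappa(1)$. Normalizing $\tilde f$ gives a different incubation distribution with the same two conditional laws. ∎
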